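\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\Om}{\Omega_{[n]}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Differential worms, cut into indecomposable pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Differential worms of level $n$ on a manifold $M$ are functions on the superspace of maps $\R^{0|n}\to M$. They form a representation of $\Diff(\R^{0|n})$. Kochan and \v Severa decomposed it for $n=2$ and left open the case $n\ge3$, where the representation theory is wild. We decompose it into indecomposables for every $n$ and every $M$, and we find all isomorphisms between the pieces. The main step is to show that the irreducible covariant representations of $\fsl(2^{n-1}-1|2^{n-1})$ stay indecomposable, and stay distinct, on restriction to the vector fields on $\R^{0|n}$.

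We also extend to all levels their theorem on the integral of a closed gorm. One differential is enough; the integral is a multiple of the Euler characteristic for $n=2$, and it vanishes for $n\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Every complex of vector spaces is the direct sum of its cohomology and of acyclic two-term complexes. If differential forms on $M$ are viewed as functions on the superspace of maps $\R^{0|1}\to M$, this familiar fact becomes the decomposition of $\Omega(M)$ into indecomposable representations of $\Diff(\R^{0|1})$. Kochan and \v Severa \cite{ks} replaced $\R^{0|1}$ by $\R^{0|n}$ and obtained the algebra $\Om(M)$ of \emph{differential worms} (\emph{gorms}, if $n=2$). They decomposed $\Omega_{[2]}(M)$ and stated the case $n\ge3$ as an open problem; it is raised again in \cite{sev}. One cannot solve it by consulting a list of all indecomposables, since for $n\ge3$ their classification is wild \cite{sho}.

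It turns out that very few indecomposables occur in worms. Let $D$ be the superspace of distributions on $\R^{0|n}$ and $D_0\subset D$ the subspace of those that annihilate constants. Let $S_\lambda$ be the Schur functor of a Young table $\lambda$. Our main theorem is that
\begin{equation}\label{eq:main}
\Om(M)\;\cong\;\bigoplus_{\lambda_1\ge2}S_\lambda D_0\otimes\Gamma(T^*_\lambda M)
\;\oplus\;\bigoplus_{k\ge1}\Lambda^kD\otimes d\Omega^{k-1}(M)
\;\oplus\;\bigoplus_{k\ge0}\Lambda^kD_0\otimes H^k(M,\R),
\end{equation}
with $\Diff(\R^{0|n})$ acting on the first factors only, and that \emph{every non-zero first factor is indecomposable}. For $n\ge2$ put
\[
p=2^{n-1}-1,\qquad q=2^{n-1}.
\]
Then $S_\lambda D_0\neq0$ iff $\lambda_{p+1}\le q$, and all isomorphisms between the non-zero first factors are accounted for by repeating one move: if $\lambda_{p+1}=q$, delete this row and add a square to each row above it. For $n=2$ this is the ``cotangent tetris'' of \cite{ks}.

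Several earlier results are close to ours. Wang \cite{wang} decomposed the $k$-th tensor power of $C^\infty(\R^{0|n})$ for $k\le n$, and studied arbitrary $k$ for $n=2$; we get all $k$ and $n$ as a by-product. Sam, Snowden and Tosteson \cite{sst} identified polynomial representations of vector fields in infinitely many variables with representations of the category of finite sets. The simple representations of that category are due to Wiltshire-Gordon \cite{wg}, and their projective covers were described by Powell \cite{pow}. Our list of pieces is modelled on Powell's. Those results are about the stable situation, whereas for fixed $n$ the difficulty lies in the tables with more than $n$ columns. We handle them by a positivity argument of the kind used for epimorphic subgroups \cite{bb}.

The paper is arranged as follows. Section 2 describes a natural filtration on worms, and in Section 3 we split it and obtain (\ref{eq:main}). Section 4, the heart of the paper, proves indecomposability. In Section 5 we put the results together, treat supermanifolds and tensor powers, and show that the functoriality in $M$ found in \cite{ks} for $n=2$ cannot hold for $n\ge3$. Section 6 extends the integration theorem of \cite{ks} to all levels.

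\subsubsection*{Remarks on notation}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, and $M$ is a second countable manifold without boundary, of dimension $m\ge1$. A Young table $\lambda$ has rows $\lambda_1\ge\lambda_2\ge\cdots$, columns $\lambda'_1\ge\lambda'_2\ge\cdots$ and $|\lambda|$ squares. We call it \emph{generic} if $\lambda_1\ge2$. Symmetric groups $\mathfrak S_k$ act on tensor powers of superspaces with the sign rule. The functor $\Lambda^k$ is $S_\lambda$ for a single column, and $T^*_\lambda M=S_\lambda T^*M$.

\section{Worms and distributions on $\R^{0|n}$}

\subsection{The basic representations}

Let $A=C^\infty(\R^{0|n})$ be the Grassmann algebra on $\theta^1,\dots,\theta^n$, with the basis of monomials $\theta^S$, $S\subset[n]$. The Lie superalgebra of $\Diff(\R^{0|n})$ is
\[
W=\mathit{Der}(A)=W_{-1}\oplus W_0\oplus\dots\oplus W_{n-1},
\]
where $W_j$ is spanned by the fields $\theta^S\partial_a$ with $|S|=j+1$. We put
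\[
U=A/\R,\qquad D=A^*,\qquad D_0=U^*\subset D .
\]
The superspace $U$ has dimension $p|q$. If $\varepsilon\in D$ is the evaluation at the origin, then $D=\R\varepsilon\oplus D_0$ and $W\cdot D\subset D_0$.

Our representations are polynomial representations of the supersemigroup of all maps $\R^{0|n}\to\R^{0|n}$, in which the identity component of $\Diff(\R^{0|n})$ is open. Intertwiners for the supersemigroup, for the supergroup and for $W$ are therefore the same, and we shall speak of $W$-modules. The Euler field $E=\theta^a\partial_a$ grades all these modules. Parity is the degree modulo 2, so intertwiners are automatically even.

\subsection{Worms from functions of several points}

Let $(\Pi T)^nM$ be the supermanifold of maps $\R^{0|n}\to M$. Local coordinates $x^i$ on $M$ give coordinates $x^i_S$ on it, by $x^i(\theta)=\sum_S\theta^Sx^i_S$, with $x^i_\emptyset=x^i$. Up to sign, $x^i_S$ is obtained from $x^i$ by applying the differentials $d_a$, $a\in S$; these differentials are the operators by which $\pm\partial_a$ act. A \emph{worm} is a function on $(\Pi T)^nM$ that is polynomial, of bounded degree, in the $x^i_S$ with $S\ne\emptyset$. The coordinate $x_S^i$ has degree $|S|$.

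Let $F$ be a smooth function defined near the diagonal of $M^k$. Pull it back by the evaluation map
\[
(\R^{0|n})^k\times(\Pi T)^nM\to M^k .
\]
The Taylor expansion is finite, so the result lies in $A^{\otimes k}\otimes\Om(M)$. Pairing it with $c\in D^{\otimes k}$ gives a worm $\langle c,F\rangle$. Since the evaluation map is $\Diff(\R^{0|n})$-invariant, $c\mapsto\langle c,F\rangle$ is an intertwiner $D^{\otimes k}\to\Om(M)$. The pairing does not change if we apply the same permutation to $c$ and to $F$, and
\[
\langle\delta_1\otimes\dots\otimes\delta_k,\,f_1\otimes\dots\otimes f_k\rangle=\langle\delta_1,f_1\rangle\cdots\langle\delta_k,f_k\rangle .
\]
The coordinates $x^i_S$ with $S\neq\emptyset$ are the worms $\langle\delta,x^i\rangle$, where $\delta$ runs through a basis of $D_0$.

\subsection{Symbols}

Let $I^k\subset\Om(M)$ consist of the worms that vanish to order $k$ along the constant maps $M\subset(\Pi T)^nM$. In coordinates, each of their monomials has at least $k$ factors $x_S^i$ with $S\ne\emptyset$. This is a decreasing filtration by $W$-submodules, because $W\cdot D\subset D_0$. The class of a worm in $I^k/I^{k+1}$ will be called its \emph{symbol}.

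For $\delta\in D_0$ we have $\langle\delta,f\rangle\equiv\partial_if\,\langle\delta,x^i\rangle$ modulo $I^2$. Hence, writing $\T^k=\Gamma((T^*M)^{\otimes k})$ and using a partition of unity,
\begin{equation}\label{eq:gr}
I^k/I^{k+1}=(D_0^{\otimes k}\otimes\T^k)_{\mathfrak S_k}=\bigoplus_{|\lambda|=k}S_\lambda D_0\otimes\Gamma(T_\lambda^*M).
\end{equation}
Here $W$ acts on the first factor only, since differentiating a coefficient raises the filtration. For $c\in D_0^{\otimes k}$,
\begin{equation}\label{eq:symbol}
\langle c,f_1\otimes\dots\otimes f_k\rangle\in I^k\quad\text{has the symbol}\quad c\otimes df_1\otimes\dots\otimes df_k .
\end{equation}
The filtration is finite in each degree, as $I^{j+1}$ contains no non-zero worm of degree $j$.

\section{Splitting the filtration}

We fix an embedding $M\subset\R^N$ and a retraction $r$ of a tubular neighbourhood onto $M$.

\subsection{Generic part: tensors without coefficients}\label{sub:generic}

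Let $\T^k_0\subset\T^k$ be the real linear span of the tensors $df_1\otimes\dots\otimes df_k$. We claim that \emph{$\mathfrak S_k$ acts on $\T^k/\T^k_0$ by the sign character}.

Every $t\in\T^k$ is a finite sum of tensors
\[
\Phi(f_0,\dots,f_k)=f_0\,df_1\otimes\dots\otimes df_k,
\]
as one sees by writing $r^*t$ in the coordinates of $\R^N$ and restricting to $M$. If we add to $\Phi(f_0,\dots,f_k)$ the same expression with $f_0$ and $f_j$ exchanged, we get
\[
df_1\otimes\dots\otimes d(f_0f_j)\otimes\dots\otimes df_k\in\T^k_0 .
\]
The transpositions $(0\,j)$ generate $\mathfrak S_{k+1}$, so modulo $\T^k_0$ the map $\Phi$ is alternating in all its arguments. This proves the claim.

Let $\T^k_{\mathrm{gen}}$ be the sum of the isotypic components of $\T^k$ other than the sign component. By the claim, $\T^k_{\mathrm{gen}}\subset\T^k_0$. Representations of $\mathfrak S_k$ are completely reducible, so there is an $\mathfrak S_k$-equivariant linear map
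\[
\ell:\T^k_{\mathrm{gen}}\to C^\infty(M)^{\otimes k},\qquad(d\otimes\dots\otimes d)\circ\ell=\mathit{id}.
\]
The formula $c\otimes t\mapsto\langle c,\ell(t)\rangle$ now defines an intertwiner
\begin{equation}\label{eq:genlift}
\bigoplus_{|\lambda|=k,\ \lambda_1\ge2}S_\lambda D_0\otimes\Gamma(T^*_\lambda M)=(D_0^{\otimes k}\otimes\T^k_{\mathrm{gen}})_{\mathfrak S_k}\longrightarrow I^k .
\end{equation}
By (\ref{eq:symbol}) it sends every element to a worm having that element as its symbol.

\subsection{Non-generic part: integrals over small simplices}

It remains to lift the summands $\Lambda^kD_0\otimes\Omega^k(M)$ of (\ref{eq:gr}). We use the classical passage from forms to Alexander--Spanier cochains. For $\omega\in\Omega^k(M)$ and nearby points $z_0,\dots,z_k\in M$ let
\[
F_\omega(z_0,\dots,z_k)=\int_{[z_0,\dots,z_k]}r^*\omega,
\]
where $[z_0,\dots,z_k]$ is the affine simplex in $\R^N$. This function is smooth and alternating, so $c\mapsto\langle c,F_\omega\rangle$ is an intertwiner $\Lambda^{k+1}D\to\Om(M)$. Its source sits in the exact sequence of $W$-modules
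\begin{equation}\label{eq:koszul}
0\to\Lambda^{k+1}D_0\to\Lambda^{k+1}D\to\Lambda^kD_0\to0,
\end{equation}
where the projection sends $\varepsilon\wedge c$ to $c$, for $c\in\Lambda^kD_0$.

In local coordinates on $M$ we have
\[
F_\omega=\tfrac1{k!}\,\omega_{z_0}(z_1-z_0,\dots,z_k-z_0)
\]
up to terms of order $k+1$ in the differences $z_j-z_0$. Therefore, for $c\in\Lambda^kD_0$,
\begin{equation}\label{eq:formsymbol}
\langle\varepsilon\wedge c,F_\omega\rangle\in I^k\quad\text{has the symbol}\quad\tfrac1{k!}\,c\otimes\omega .
\end{equation}
By Stokes' theorem, $F_{d\omega}(z_0,\dots,z_{k+1})=\sum_j(-1)^jF_\omega(z_0,\dots,\widehat{z_j},\dots,z_{k+1})$. The $j$-th term is independent of $z_j$, so it is annihilated by a distribution from $D_0$ in the $j$-th place. Thus
\begin{equation}\label{eq:stokes}
\langle c,F_\omega\rangle=\langle\varepsilon\wedge c,F_{d\omega}\rangle\qquad\text{for }c\in\Lambda^{k+1}D_0 .
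\end{equation}

Choose linear splittings $\Omega^k(M)=H^k\oplus d\Omega^{k-1}(M)\oplus C^k$ such that the first two summands make up the closed forms. Then $H^k\cong H^k(M,\R)$, and $d$ maps $C^k$ isomorphically onto $d\Omega^k(M)$. For $\omega\in H^k$, formula (\ref{eq:stokes}) shows that $\langle\,\cdot\,,F_\omega\rangle$ factors through the quotient in (\ref{eq:koszul}). We obtain intertwiners
\begin{equation}\label{eq:formlift}
\Lambda^kD_0\otimes H^k\to I^k,\qquad\Lambda^{k+1}D\otimes C^k\to I^k .
\end{equation}
By (\ref{eq:formsymbol}) and (\ref{eq:stokes}), the second one sends $c\otimes\omega\in\Lambda^{k+1}D_0\otimes C^k$ to an element of $I^{k+1}$ with the symbol $\frac1{(k+1)!}c\otimes d\omega$.

\subsection{Both parts together}

The maps (\ref{eq:genlift}) and (\ref{eq:formlift}) add up to an intertwiner from the right-hand side of (\ref{eq:main}) to $\Om(M)$. Filter its source by placing the domains of these maps at level $k$, and the submodule $\Lambda^{k+1}D_0\otimes C^k$ at level $k+1$. Our intertwiner preserves the filtrations. On the $k$-th graded piece it is the identity on the generic summands, and on the rest it is, up to the factor $1/k!$, the isomorphism
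\[
\Lambda^kD_0\otimes(H^k\oplus C^{k-1}\oplus C^k)\to\Lambda^kD_0\otimes\Omega^k(M)
\]
given by $\mathit{id}\oplus d\oplus\mathit{id}$. Both filtrations are finite in each degree, so the intertwiner is bijective. This proves (\ref{eq:main}).

\section{Why the pieces do not split further}

We now pass to the dual modules $S_\lambda U$ and $\Lambda^kA$. In Sections \ref{sub:sl}--\ref{sub:tetris} we extend the scalars to $\mathbb C$.

\subsection{Vector fields inside $\fsl(p|q)$}\label{sub:sl}

Write $U=U_\ev\oplus U_\od$, and let $U_j$, $1\le j\le n$, be the span of the monomials of degree $j$. Each $\theta^a\partial_a$ has the trace $2^{n-2}$ on both $U_\ev$ and $U_\od$, and the other fields $\theta^S\partial_a$ have no diagonal entries. Hence $W$ acts on $U$ through
\[
\g=\fsl(U)=\g_-\oplus\g_0\oplus\g_+,
\]
where $\g_+=\mathit{Hom}(U_\od,U_\ev)$, $\g_-=\mathit{Hom}(U_\ev,U_\od)$ and
\[
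\g_0=\fsl(U_\ev)\oplus\fsl(U_\od)\oplus\mathbb CY,\qquad Y|_{U_\ev}=\frac1p,\quad Y|_{U_\od}=\frac1q .
\]
The operator $\mathrm{ad}\,Y$ acts on $\g_\pm$ as $\pm\eta$, where $\eta=1/p-1/q>0$. Order the monomials with the even ones first, and let $\mathfrak b\subset\g_0\oplus\g_+$ be the upper triangular subalgebra.

We shall use the theorem of Sergeev \cite{ser} and Berele--Regev \cite{br} (see also \cite[\S3]{cw}): $S_\lambda U\ne0$ iff $\lambda_{p+1}\le q$, and in that case $S_\lambda U$ is the irreducible $\fgl(p|q)$-module with the highest weight
\begin{equation}\label{eq:hw}
\lambda^\natural=\bigl(\lambda_1,\dots,\lambda_p\;\big|\;\max(\lambda'_1-p,0),\dots,\max(\lambda'_q-p,0)\bigr).
\end{equation}
Since $p\neq q$, the algebra $\fgl(U)$ is the sum of $\g$ and the scalars, so $S_\lambda U$ is also irreducible over $\g$.

A $W$-intertwiner between two such modules need not commute with $\g$. We shall prove that it is triangular, and that its diagonal part commutes with half of $\g$:

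\medskip\noindent
\emph{Let $\phi:S_\lambda U\to S_\mu U$ be a $W$-intertwiner, and write $\phi=\sum_\nu\phi_\nu$, where $[Y,\phi_\nu]=\nu\phi_\nu$. Then}
\begin{equation}\label{eq:key}
\phi_\nu=0\ \text{ \emph{for} }\nu>0,\qquad\text{\emph{and}}\qquad\phi_0\text{ \emph{commutes with} }\g_0\oplus\g_+ .
\end{equation}

We regard $\phi$ as a $W$-invariant vector in the $\g$-module $\mathit{Hom}(S_\lambda U,S_\mu U)$. All $\nu$ are real. Even vector fields commute with $Y$, so they annihilate each $\phi_\nu$ separately.

\subsection{A well chosen Hermitian product}

Declare the monomials $\theta^S\in U$ to be orthogonal, with $\|\theta^S\|^2=w_{|S|}$; the positive numbers $w_1,\dots,w_n$ will be chosen in a moment. Let $u$ run through the basis $\theta^S\partial_a$, $|S|=3$, of $W_2$, and put
\[
H=\sum_u[u,u^*]\in\fgl(U).
\]
Each $u$ sends a monomial to zero or to $\pm$ a monomial, and the non-zero images of distinct monomials are distinct. So $H$ is diagonal. It also commutes with permutations of the $\theta$'s, so it is a scalar on each $U_j$. Taking traces we find
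\[
H|_{U_j}=\frac{\tau_{j-2}-\tau_j}{\binom nj},\qquad\text{where}\quad\tau_j=\sum_u\mathrm{tr}(u^*u|_{U_j}).
\]
Here $\tau_j=0$ unless $1\le j\le n-2$. In that range $\tau_j=b_jw_{j+2}/w_j$, where $b_j$ is the number of pairs $(u,S)$ with $|S|=j$ and $u\theta^S\ne0$. We have $b_j>0$, because $\theta^1\theta^2\theta^3\partial_1$ does not annihilate $\theta^1\theta^4\cdots\theta^{j+2}$. By a choice of the $w$'s we can thus give $\tau_1,\dots,\tau_{n-2}$ any positive values.

Let $\sigma=n2^{n-2}$, the trace of $E$ on either of $U_\ev$ and $U_\od$. Let $a_j=\sigma/p$ for even $j$ and $a_j=\sigma/q$ for odd $j$; this is the mean degree of the monomials of $U$ with the parity of $j$. We choose
\[
\tau_j=\sum_{\substack{1\le i\le j\\ i\equiv j\ (\mathrm{mod}\ 2)}}\binom ni(a_j-i).
\]
For $j=n-1$ and $j=n$ this sum is zero, by the definition of the mean. For $1\le j\le n-2$ it is positive, being a proper partial sum of a sequence that has total zero and passes from positive to negative terms. The choice is therefore allowed. It gives $H|_{U_j}=j-a_j$, that is,
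\[
H=E-\sigma Y .
\]
(For $n=2$ there are no $u$'s, and both sides are zero.)

The Hermitian product passes to $S_\lambda U\subset U^{\otimes|\lambda|}$, to $S_\mu U$, and, as the Hilbert--Schmidt product, to $\mathit{Hom}(S_\lambda U,S_\mu U)$. On these spaces the action of $x^*$ is adjoint to the action of $x$, for every even $x\in\fgl(U)$. Since $u\phi_\nu=0$ and $E\phi_\nu=0$,
\[
0\le\sum_u\|u^*\phi_\nu\|^2=(H\phi_\nu,\phi_\nu)=-\sigma\nu\|\phi_\nu\|^2 .
\]
This proves the first half of (\ref{eq:key}). It also shows that $\phi_0$ is annihilated by all the $u^*$.

\subsection{Collecting matrix units}

Let $\fl\subset\g_0$ be the Lie algebra generated by $W_0$, $W_2$ and $W_2^*$. It annihilates $\phi_0$. It is stable under $*$, because $(\theta^a\partial_b)^*=\theta^b\partial_a$. We shall show that
\begin{equation}\label{eq:l}
\fl\supset\fsl(U_\ev)\oplus\fsl(U_\od).
\end{equation}
For $n=2$ the right-hand side is already contained in $W_0$, so let $n\ge3$.

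First, $\fl$ contains all even vector fields. Indeed, let $|K|\ge5$ be odd and let $b\in[n]$. Choose distinct $a,i,j\in K$ with $b\notin K\setminus\{i,j\}$. Then
\[
[\theta^{K\setminus\{i,j\}}\partial_a,\ \theta^a\theta^i\theta^j\partial_b]=\pm\theta^K\partial_b,
\]
and we use induction on $|K|$.

For non-empty $S,T\subset[n]$ let $e_{S,T}$ be the matrix unit sending $\theta^T$ to $\theta^S$. Write $S\sim T$ if $S=T$ or $e_{S,T}\in\fl$. This is an equivalence relation: symmetry comes from $*$ and transitivity from commutators. We must show that all sets of the same parity are equivalent.

\emph{A class with at least three elements contains all non-empty sets of its parity.} To see this, let $S$ be any element of the class and $T,T'$ two other elements. Suppose that some $x\in\fl$ has a non-zero entry $x_{R,S}$, with $R\notin\{S,T,T'\}$. The diagonal matrices $e_{S,S}-e_{T,T}$ and $e_{S,S}-e_{T',T'}$ belong to $\fl$. The component of $x$ on which both of them act by the eigenvalue $-1$ is
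\[
\sum_{R'\notin\{S,T,T'\}}x_{R',S}\,e_{R',S},
\]
so this sum is in $\fl$. Its terms have distinct weights under the fields $\theta^a\partial_a\in\fl$, so $e_{R,S}\in\fl$, that is, $R\sim S$. The non-zero entries of $W_0$ connect all sets of the same size, and those of $W_2$ and $W_2^*$ connect the sizes $j$ and $j+2$. The assertion follows.

It remains to find, in each parity, a class with at least three elements. Write $\hat a=[n]\setminus\{a\}$, and let $b\ne a$.

If $n$ is odd, the even field $\theta^{[n]}\partial_a$ acts as $e_{[n],\{a\}}$. So $[n]\sim\{a\}$ for all $a$, and all odd sets are equivalent. Next,
\[
\theta^{[n]\setminus\{a,b\}}\partial_a=e_{[n]\setminus\{a,b\},\{a\}}\pm e_{\hat a,\{a,b\}} .
\]
The first term on the right is now known to be in $\fl$. Hence $\hat a\sim\{a,b\}$ for all $b\neq a$, which gives an even class with at least $n\ge3$ elements.

If $n$ is even, the even field $\theta^{\hat a}\partial_a$ acts as $e_{\hat a,\{a\}}$, so $h=e_{\{a\},\{a\}}-e_{\hat a,\hat a}\in\fl$. Also
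\[
x=\theta^{\hat b}\partial_a=e_{\hat b,\{a\}}\pm e_{[n],\{a,b\}},\qquad[h,x]=-e_{\hat b,\{a\}} .
\]
Both terms of $x$ therefore lie in $\fl$. We get $\{a\}\sim\hat b$ and $[n]\sim\{a,b\}$ for all $a\ne b$, and these classes are large enough. This proves (\ref{eq:l}).

\subsection{The odd fields, and indecomposability}

By (\ref{eq:l}) and $Y\phi_0=0$, the vector $\phi_0$ is annihilated by $\g_0$. Write the odd field $v=\theta^1\theta^2\partial_1$ as $v_++v_-$, with $v_\pm\in\g_\pm$. We have $v_+\ne0$, since $v\theta^1=\theta^1\theta^2$. The component of the equation $v\phi=0$ with the $Y$-eigenvalue $\eta$ reads
\[
v_+\phi_0+v_-\phi_{2\eta}=0 .
\]
We know that $\phi_{2\eta}=0$, so $v_+\phi_0=0$. The annihilator of $\phi_0$ is a subalgebra, and $\g_+$ is an irreducible $\g_0$-module, so the annihilator contains $\g_+$. The proof of (\ref{eq:key}) is complete.

Now let $\lambda=\mu$. The module $S_\lambda U$ is generated over $\mathfrak b$ by its lowest weight space, which is one-dimensional. As $\phi_0$ commutes with $\mathfrak b$, it is a scalar. The difference $\phi-\phi_0$ strictly lowers the eigenvalues of $Y$, so it is nilpotent. We conclude that \emph{every $W$-endomorphism of $S_\lambda U$ is a scalar plus a nilpotent operator}. In particular, a non-zero $S_\lambda U$ has a local endomorphism ring and is indecomposable.

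\subsection{Isomorphisms between the pieces (tetris at level $n$)}\label{sub:tetris}

Suppose that $\phi:S_\lambda U\to S_\mu U$ is an isomorphism of non-zero $W$-modules, with inverse $\psi$. By (\ref{eq:key}) the diagonal part of a composition is the composition of the diagonal parts, so $\psi_0$ is inverse to $\phi_0$. Thus $\phi_0$ is an isomorphism of $\mathfrak b$-modules, and it sends a highest weight vector to a highest weight vector. The weights $\lambda^\natural$ and $\mu^\natural$ must then agree on the diagonal matrices of supertrace zero:
\begin{equation}\label{eq:ber}
\mu^\natural=\lambda^\natural+s\,(1,\dots,1\,|\,{-1},\dots,-1),\qquad s\in\mathbb Z .
\end{equation}
Conversely, if (\ref{eq:ber}) holds, the two modules are isomorphic over $\g$, and hence over $W$. (Their highest weight vectors have the same parity, as $q$ is even.)

By (\ref{eq:hw}), the relation (\ref{eq:ber}) with $s=1$ says that $\mu$ comes from $\lambda$ by the following \emph{move}: the row $\lambda_{p+1}$ has the full length $q$, it is deleted, and each of the first $p$ rows gains a square. For any $s>0$, the relation forces $\lambda'_q\ge p+s$, so that $s$ successive moves are possible, and they lead to $\mu$. Therefore \emph{two non-zero modules $S_\lambda U$ and $S_\mu U$ are isomorphic iff one of the tables is obtained from the other by a sequence of moves}.

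A table $\mu$ with $\mu_{p+1}\le q$ is the result of a move iff $\mu_p>q$, and then the move can be undone in exactly one way. Each isomorphism class is thus a finite chain of tables, starting at its unique member with $\lambda_p\le q$. Tables with at most one column take part in no move, since $q\ge2$.

These conclusions also hold over $\R$. The only eigenvalue of a real endomorphism is real, and finite-dimensional real modules with isomorphic complexifications are isomorphic.

\subsection{The modules $\Lambda^kA$}

Let $k\ge1$. Since $\theta^1$ is odd, its powers $(\theta^1)^j=\theta^1\wedge\dots\wedge\theta^1$ are non-zero. Let $N_j\subset\Lambda^kA$ be spanned by the products $(\theta^1)^{k-j}\wedge f_1\wedge\dots\wedge f_j$, with arbitrary $f_i\in A$. The field $f\partial_1$ sends such a product to
\[
\pm(k-j)\,(\theta^1)^{k-j-1}\wedge f\wedge f_1\wedge\dots\wedge f_j\pmod{N_j}.
\]
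By induction on $j$, the vector $(\theta^1)^k$ generates $\Lambda^kA$. It spans the weight space of the weight $(k,0,\dots,0)$ for the fields $\theta^a\partial_a$. Hence \emph{all $W$-endomorphisms of $\Lambda^kA$ are scalars}.

The weights of the form $(j,0,\dots,0)$ that occur in $\Lambda^kA$ are those with $j=k-1$ and $j=k$. In $S_\lambda U$ such a weight can occur only for $j=|\lambda|$. So the modules $\Lambda^kA$ are isomorphic neither to one another nor to any $S_\lambda U$.

\section{The whole decomposition}

\subsection{Pieces and multiplicities}\label{sub:whole}

For a generic table $\lambda$ with $\lambda_p\le q$ put
\[
\mathcal E_\lambda(M)=\bigoplus_\mu\Gamma(T^*_\mu M),
\]
where $\mu$ runs through the chain of moves that starts at $\lambda$, including $\lambda$ itself. Sections 3 and 4 give the following theorem.

\medskip\noindent
\emph{For every $n\ge2$ and every manifold $M$ there is an isomorphism of representations of $\Diff(\R^{0|n})$}
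\begin{equation}\label{eq:final}
\Om(M)\;\cong\bigoplus_{\lambda_1\ge2,\ \lambda_p\le q}\!\!S_\lambda D_0\otimes\mathcal E_\lambda(M)
\;\oplus\;\bigoplus_{k\ge1}\Lambda^kD\otimes d\Omega^{k-1}(M)
\;\oplus\;\bigoplus_{k\ge0}\Lambda^kD_0\otimes H^k(M,\R).
\end{equation}
\emph{The first factors are non-zero, finite-dimensional, indecomposable and pairwise non-isomorphic, and their endomorphism rings are local.}

\medskip
Recall Azumaya's theorem \cite[Theorem 12.6]{af}: if a module is a direct sum of modules with local endomorphism rings, then each of its indecomposable direct summands is isomorphic to one of them, and any two of its decompositions into indecomposables have the same multiplicities. So (\ref{eq:final}) is the only possible answer. In particular, the $k$-th Betti number of $M$ can be read off from $\Om(M)$ as the multiplicity of $\Lambda^kD_0$.

\subsection{Examples: levels 2 and 3}

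For $n=2$ we have $p|q=1|2$ and $W=\g$. The modules $S_\lambda D_0$ are irreducible, and the first sum in (\ref{eq:final}) runs over two-column tables. The chain $(2,2)\to(3)$, for instance, gives the two graded pieces of the bundle $\widetilde{T^*_\boxplus}M$ of \cite{ks}.

For $n=3$ we have $p|q=3|4$, and the smallest move is $(4,4,4,4)\to(5,5,5)$. In general, a table that admits a move has more than $p$ rows, so for $\dim M\le p$ no two of the pieces that actually occur in (\ref{eq:main}) are isomorphic. The pieces need no longer be irreducible. For example, $f\wedge g\mapsto df\wedge dg$ maps the $25$-dimensional module $\Lambda^2U$ onto the $17$-dimensional module of exact 2-forms on $\R^{0|3}$.

\subsection{Supermanifolds and tensor powers}

The proof of (\ref{eq:main}) applies to a supermanifold $M$ as well. The multiplicity spaces become superspaces, and ``alternating'' is understood with the sign rule. The only geometric input was the pair $(M\subset\R^N,r)$. By Batchelor's theorem \cite{bat} a supermanifold is a vector bundle with odd fibres. Adding a complementary bundle shows that it is a retract of an open part of some $\R^{N|N'}$, and there $F_\omega$ is defined by the same integral over the parameters of an affine simplex. For $M=\R^{0|n}$ we obtain the decomposition of the polynomial functions on the supersemigroup of all maps $\R^{0|n}\to\R^{0|n}$, which was asked for in \cite{sev}:
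\[
\Om(\R^{0|n})\cong\R\;\oplus\bigoplus_{2\le\lambda_1\le n}S_\lambda D_0\otimes\Gamma(T^*_\lambda\R^{0|n})\;\oplus\;\bigoplus_{k\ge1}\Lambda^kD\otimes d\Omega^{k-1}(\R^{0|n}).
\]

Next take $M=\R^k$, $k\ge1$, with $r=\mathit{id}$. Consider only polynomial worms, tensors and forms of weight one under the scaling of each of the $k$ coordinates. All choices in Section 3 can be made within this class, and these worms form the module $D^{\otimes k}$. The corresponding part of $\T^j$ consists of $\binom kj$ copies of the regular representation of $\mathfrak S_j$. The corresponding part of the de Rham complex is acyclic, with $\binom{k-1}{j-1}$ independent exact $j$-forms. After dualizing we get, for all $k$ and $n$, the decomposition into indecomposables
\[
A^{\otimes k}\cong\bigoplus_{\lambda_1\ge2,\ \lambda_{p+1}\le q}(S_\lambda U)^{\oplus\binom k{|\lambda|}f^\lambda}\;\oplus\;\bigoplus_{j=1}^k(\Lambda^jA)^{\oplus\binom{k-1}{j-1}},
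\]
where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

\subsection{What becomes of functoriality}

The filtration $I^k$ and the formula (\ref{eq:gr}) are functorial in $M$, but the splitting depends on choices. For $n=2$, each generic isotypic part splits off functorially \cite{ks}. For higher levels this is impossible:

\medskip\noindent
\emph{Let $n\ge3$. There is no decomposition $\Om(\R^2)=\Omega'\oplus\Omega''$, invariant under both $W$ and $\Diff(\R^2)$, such that $\Omega'$ is a direct sum of copies of $S_{(3)}D_0$ and $\Omega''$ has no direct summand isomorphic to $S_{(3)}D_0$.}

\medskip
Suppose there is one. Let $V$ be the span of the coordinates $x,z$ on $\R^2$. The worms invariant under translations of $\R^2$ are those with constant coefficients. They form the space $\bigoplus_\lambda Q_\lambda$, where $Q_\lambda=S_\lambda D_0\otimes S_\lambda V$. The projection onto $\Omega'$ commutes with translations, with $GL(V)$ and with $W$. It therefore acts on $Q_\lambda$ through an idempotent $W$-endomorphism of $S_\lambda D_0$, and by Section 4 each $Q_\lambda$ lies either in $\Omega'$ or in $\Omega''$.

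For generic $\lambda$ the module $Q_\lambda$ is a direct summand of $\Om(\R^2)$, since in Section \ref{sub:generic} we may choose $\ell$ to send constant tensors to the corresponding products of coordinates. Hence $Q_{(3)}\subset\Omega'$.

Apply the diffeomorphism $(x,z)\mapsto(x+tz^2/2,\,z)$ to the worm $d_1d_2x\;d_1x\;d_2x\in Q_{(3)}$. The result is a polynomial in $t$ with values in $\Omega'$, so its coefficient at $t$ is in $\Omega'$. This coefficient is
\[
z\,\alpha+\beta,\qquad\text{where }\alpha\in Q_{(3)},\quad\beta=d_1z\;d_2z\;d_1x\;d_2x .
\]
Under $GL(V)$ the first term has components of the types $(4)$ and $(3,1)$ only. The second is a non-zero element of $Q_{(2,2)}$, as it transforms by $\det^2$. So $\beta\in\Omega'$, and then $Q_{(2,2)}\subset\Omega'$. Azumaya's theorem gives $S_{(2,2)}D_0\cong S_{(3)}D_0$. For $n\ge3$ this contradicts Section \ref{sub:tetris}.

\section{Integration and Euler characteristic at every level}

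In this section $M$ is compact and connected, and $\gamma$ is a pseudodifferential worm, that is, any smooth function on $(\Pi T)^nM$. Expand $\gamma$ in the odd coordinates. We call it \emph{integrable} if $M$ has a finite cover by charts in which all the coefficients are $L^1$ functions of the even coordinates. We write $y^i_{ab}=d_ad_bx^i$ and $\ii=\sqrt{-1}$. We shall prove the following theorem.

\medskip\noindent
\emph{Let $\gamma$ be integrable, with $d_1\gamma=0$. If $n=2$, then $\gamma|_M$ is constant and}
\begin{equation}\label{eq:euler}
\int\gamma=(2\pi\ii)^m\,\chi(M)\,\gamma|_M .
\end{equation}
\emph{If $n\ge3$, and the derivatives of the coefficients of order at most $m$ in $y_{12}$ and $y_{13}$ are also $L^1$ in these charts, then}
\begin{equation}\label{eq:zero}
\int\gamma=0 .
\end{equation}

For $n=2$ and $d_1\gamma=d_2\gamma=0$ this is the theorem of \cite[\S6]{ks}, up to a constant that we discuss at the end. Berwick-Evans \cite{be} derived the Chern--Gauss--Bonnet formula from such integrals at level 2. Our method is the usual supersymmetric localization \cite{mq,sz}. The condition on derivatives holds for all rapidly decreasing worms; we do not know whether it can be dropped.

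\subsection{Stokes formula}

For $n\ge2$ the coordinate Berezin measure on $(\Pi T)^nM$ is independent of the chart and is $W$-invariant \cite[\S4.4]{ks}. For $n=2$ we normalize it as in \cite{ks}, by taking the coefficient of $d_1x^1\,d_2x^1\cdots d_1x^m\,d_2x^m$. An integrable worm is integrated using a partition of unity on $M$.

Let $\kappa$ be an even function with compact support, equal to 1 near $M$. Let $\kappa_R$, $R\ge1$, be obtained from it by the substitution $x_S\mapsto R^{-|S|}x_S$, which is globally defined. Then $d_1\kappa_R=R\,(d_1\kappa)_R$. Every term of the odd function $d_1\kappa$ contains an odd coordinate, which absorbs the factor $R$. Over compact subsets of a chart the coefficients of $\kappa_R$ and $d_1\kappa_R$ are thus bounded uniformly in $R$, and as $R\to\infty$ they tend pointwise to those of 1 and 0.

By dominated convergence, $\int\gamma=\lim\int\kappa_R\gamma$; in particular the integral does not depend on the cover. In the same way we get
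\begin{equation}\label{eq:parts}
\int(d_1\zeta)\,\gamma=0
\end{equation}
whenever $\gamma$ is integrable, $d_1\gamma=0$, and the coefficients of $\zeta$ and $d_1\zeta$ are bounded over compact subsets of charts. Indeed, $\int d_1(\kappa_R\zeta\gamma)=0$ for every $R$.

Let $\zeta_0$ be a sum of worms $d_af$, with real functions $f$, and let $L=d_1\zeta_0$. Then
\[
e^{\ii tL}-1=d_1\Bigl(\zeta_0\int_0^t\ii e^{\ii sL}\,ds\Bigr),
\]
and (\ref{eq:parts}) applies. Hence
\begin{equation}\label{eq:deform}
\int\gamma=\int e^{\ii tL}\gamma\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Level three and higher}

Choose a Morse function $f$, and a function $g$ with $dg\ne0$ at the critical points of $f$. Put $L=d_1(d_2f+d_3g)$. In coordinates,
\[
L=L_0+d_1x^i\,(\partial_i\partial_jf\;d_2x^j+\partial_i\partial_jg\;d_3x^j),\qquad L_0=\partial_if\,y^i_{12}+\partial_ig\,y^i_{13}.
\]
There are only $m$ odd coordinates $d_1x^i$. So the right-hand side of (\ref{eq:deform}) is a finite sum of ordinary integrals
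\[
t^j\int\rho(x)\,G\,e^{\ii tL_0},\qquad j\le m,
\]
where $\rho$ is smooth with compact support in a chart and $G$ is a coefficient of $\gamma$.

For each $x$ the linear function $L_0$ of $(y_{12},y_{13})$ is non-zero. We can therefore remove the factor $t^j$ by integrating by parts $j$ times along
\[
\bigl(|\partial f|^2+|\partial g|^2\bigr)^{-1}\sum_i\bigl(\partial_if\,\partial_{y^i_{12}}+\partial_ig\,\partial_{y^i_{13}}\bigr).
\]
What remains is the integral of an $L^1$ function against $e^{\ii tL_0}$. It tends to zero as $t\to\infty$, by the Riemann--Lebesgue lemma for fixed $x$ and dominated convergence in $x$. This proves (\ref{eq:zero}).

\subsection{Level two}

Write $y=y_{12}$, and let $\gamma_\emptyset(x,y)$ be the coefficient of $\gamma$ free of odd coordinates. The coefficient of $d_1x^i$ in $d_1\gamma$ at $y=0$ is $\partial_i\gamma_\emptyset(x,0)$. So $\gamma|_M=\gamma_\emptyset(x,0)$ is constant.

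We first reduce to compact support. As in \cite{ks}, choose a Riemann metric $b$ and put
\[
\beta=b_{ij}\,d_1x^id_2x^j,\qquad B=d_1d_2\beta .
\]
The gorm $B$ has degree 4, and it equals $-b_{ij}y^iy^j$ up to nilpotent terms. Let $h\in C_c^\infty(\R)$ be equal to 1 near 0, and take $\kappa=h(B)$. Then $d_1\kappa=0$, $\kappa_R=h(B/R^4)$ and
\[
\kappa_R-\kappa=d_1\Bigl(d_2\beta\;\frac{h(B/R^4)-h(B)}B\Bigr),
\]
where the expression in brackets is smooth and has compact support. By (\ref{eq:parts}), $\int\kappa_R\gamma=\int\kappa\gamma$ for all $R$. Hence $\int\gamma=\int\kappa\gamma$, and we may replace $\gamma$ by $\kappa\gamma$.

Now use (\ref{eq:deform}) with $L=d_1d_2f=\partial_if\,y^i+\partial_i\partial_jf\,d_1x^id_2x^j$, for a Morse function $f$. The top coefficient of $e^{\ii tL}\gamma$ is
\[
e^{\ii t\,\partial f\cdot y}\Bigl((\ii t)^m\det(\partial^2f)\,\gamma_\emptyset(x,y)+\sum_{j<m}t^jG_j(x,y)\Bigr),
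\]
where the $G_j$ are smooth and have compact support in $y$. Integration over $y$ gives rapidly decreasing Fourier transforms, evaluated at $t\,\partial f(x)$. As $t\to\infty$, only neighbourhoods of the critical points contribute.

Near a critical point $x_0$ we substitute $z=t\,\partial f(x)$, so that $dx=t^{-m}|\det\partial^2f|^{-1}dz$. The terms with $j<m$ tend to zero. By Fourier inversion the remaining term tends to
\[
(2\pi\ii)^m\,\mathrm{sign}\det\partial^2f(x_0)\;\gamma_\emptyset(x_0,0).
\]
The sum of these signs over the critical points is $\chi(M)$, and (\ref{eq:euler}) follows.

We end with two remarks. First, it would not be enough to ask for integrability of the top coefficient alone, as the example $\gamma=1$ shows. Second, for even $m$ the constant in (\ref{eq:euler}) is $m!/(m/2)!$ times the one printed in \cite{ks}. It can be checked on the unit 2-sphere. At the centre of a conformal chart with $b_{ij}=(1+|x|^2/4)^{-2}\delta_{ij}$ we have
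\[
B=-|y|^2-\Bigl(\sum_id_1x^id_2x^i\Bigr)^2 .
\]
The integral of $e^B$ over the fibre is $-2\pi$, so $\int e^B=-8\pi^2=(2\pi\ii)^2\chi(S^2)$.

\end{document}
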